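# ON BUILDING CONE JET ALGORITHMS THAT WITHSTAND SMEARING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a cone jet algorithm whose response to showering and hadronization can be bounded for every event, independently of the number of particles. After an average over the cone radii, an angular smearing of width $\sigma$ changes the jet observables by $O(\sigma^2)$, which is the best order possible for jets of bounded size. With the radius averaged over the same range, the worst case is at least of order $\sigma$ for SISCone and the other stable cone algorithms, and of order one for $k_T$, Cambridge/Aachen and anti-$k_T$.

---

Every comparison of jet data with perturbative QCD assumes that the jet algorithm returns nearly the same jets from the hadrons in the detector as from the partons in the calculation. Infrared and collinear safety makes the calculation finite, but it does not say how close the two sets of jets are. Ellis, Huston and Tönnesmann [1] asked for agreement at the 1% level and found an obstacle. The angular smearing produced by showering and hadronization can destroy a cone that is stable at the parton level, and so change the energy of a jet by a finite fraction. In this note we construct a cone algorithm for which the effect of smearing is bounded, with explicit constants, in every event. The price is an average over the cone radii, and we will see that some averaging is unavoidable. All of our results are analytic.

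We begin from the Snowmass definition [2]. Particles are massless and are labeled by their transverse energies $E_i$ and their positions $x_i=(y_i,\phi_i)$ on the rapidity–azimuth cylinder. A cone $J$ with axis $r$ and radius $R$ is stable if

$$
J=\{i:\ |x_i-r|<R\},\qquad r=\frac{1}{E_J}\sum_{i\in J}E_i x_i,\qquad E_J=\sum_{i\in J}E_i . \tag{1}
$$

We use this $E_T$ weighted recombination throughout, and "energy" will mean transverse energy. The Midpoint and Seedless Algorithms [3] search for stable cones and then split or merge those that overlap. Ref. [1] showed that for two nearby partons smearing can remove the stable cone between them. It can also remove the cone around the softer parton, which leaves unclustered "dark towers". The remedy proposed there, a smaller search cone, restores only the second of these cones, and it was later found to be infrared unsafe [4].

SISCone [5] finds all stable cones in an infrared safe way and collects dark towers in further passes, but it cannot find a cone that has ceased to be stable. The LHC experiments have adopted the anti-$k_T$ Algorithm [6], a relative of the $k_T$ and Cambridge/Aachen (C/A) Algorithms [7]. Closest to our approach are algorithms that maximize a jet function [8] or minimize $N$-jettiness, as XCone does [9]. Thaler [10] related these to stable cones. He suggested that a global optimum should be more robust against showering and hadronization than a local one, and left the analysis open. Continuity in the energy flow, and averaging over the radius, were advocated by Tkachov [11]. Other probabilistic, multi-radius and variable-radius jet definitions appear in Refs. [12, 13]. Lipschitz bounds in the energy mover's distance are known for additive observables and certain neural networks [14, 15]. We know of no earlier bound of that kind, and no second order bound, for the energies of jets that partition an event.

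To state the problem we treat an event as a distribution $d\mu(x)$ of energy, discrete or continuous, with finite total $E$. A *smearing* spreads the energy at each point $x$ over the points $x+\zeta$, where the displacement $\zeta$ has mean zero. The distribution of $\zeta$ may differ from one parton to the next. We consider two types of smearing of width $\sigma$. In a *Gaussian* smearing, the model of Ref. [1], $\zeta$ is an isotropic Gaussian with standard deviation at most $\sigma$ in each coordinate. In a *bounded* smearing $|\zeta|\le\sigma$. The second type includes any fragmentation into nearby hadrons that preserves the energy and centroid of each parton.

Every other change, such as wide angle radiation, the underlying event or mismeasurement, will be measured by the energy mover's distance [14],

$$
D=\min_{f}\sum_{i,k}f_{ik}\,\frac{|x_i-x'_k|}{R}+|E-E'| . \tag{2}
$$

Here $f_{ik}\ge0$ is the energy moved from particle $i$ of one event to particle $k$ of the other, and the total moved is $\min(E,E')$. Finally, we fix $R\le1$ and $0<w\le R^2$. Angle brackets will denote an average in which a squared cone radius is uniform on $[R^2,R^2+w]$.

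We first show that this average does not protect the existing algorithms. Call their radius $\rho$, so that $R\le\rho\le\sqrt2R$. Take $\sigma\le R/8$, and small enough that $(R+\sqrt2\sigma)^2\le R^2+w$.

Consider two partons of energy $E/2$ a distance $2R$ apart. For every $\rho>R$ the middle cone is stable. The Midpoint, Seedless and SISCone Algorithms therefore return one jet of energy $E$, as does SISCone with progressive removal in order of energy. Now split one parton into halves at distances $2R\pm\sigma$ from the other, and let $R<\rho<R+\sigma$. No stable cone contains all three particles, because the outer half is $R+\sigma$ from their centroid. No stable cone consists of the unsplit parton and the inner half, because that half is $2(2R-\sigma)/3>R+\sigma$ from their centroid. The result is two jets of energy $E/2$. This range of $\rho$ has probability at least $2R\sigma/w$, so the energy $E_{(1)}$ of the leading jet falls on average by

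$$
\langle E_{(1)}\rangle-\langle \tilde E_{(1)}\rangle\ \ge\ \frac{R\,\sigma}{w}\,E . \tag{3}
$$

A tilde will always mark the modified event. If all trial cones are iterated with the search radius $\rho/\sqrt2$ of Ref. [1], the same argument applies to partons $\sqrt2R$ apart.

The recombination algorithms have a larger worst case. They repeatedly act on the smallest of the quantities $d_{ik}=\min(E_i^{2p},E_k^{2p})|x_i-x_k|^2/\rho^2$ and $d_i=E_i^{2p}$, merging a pair or declaring a jet. The values $p=1,0,-1$ give $k_T$, C/A and anti-$k_T$. Place partons $a,b,c$ with energies $4,1,2$ on a line at $-h,h,3h$, where $2h=0.95R$. Parton $b$ is within $\rho$ of both its neighbors. Once it has merged with one of them, the result is at least $10h/3>\rho+\sigma$ from the other. The leading jet thus has energy 5 if $b$ joins $a$, and energy 4 if $b$ joins $c$.

For anti-$k_T$ the smallest distance is $d_{ab}$, and the leading jet has energy 5. Now replace $a$ by $n^2$ equal particles on a square grid of spacing $\sigma/n$ centered on it. Any two of these have $\rho^2d_{ik}\ge n^2\sigma^2/16$, while $\rho^2d_{bc}=h^2$. For $n>4h/\sigma$ the smallest of all the distances is $d_{bc}$, and the leading jet has energy 4. The change is $E/7$, however small $\sigma$ is and for every $\rho$ in the range. The inequalities are strict, so the effect persists on an open set of three-parton events. There is no conflict with collinear safety, which refers to a fixed number of particles.

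For $k_T$ and C/A we use a tuned event. Add soft partons of energy $\epsilon^m$ at $\pm2^{-m}h$ for $m=1,\dots,n$. Add also one parton of energy $\epsilon^{n+1}$ at $\delta/10$, where $\delta=2^{-n}h$. For small enough $\epsilon$ both algorithms work outward from the origin, each cluster joining its outer neighbor. The soft partons on the left end up in $a$, and those on the right, including the softest, end up in $b$. After that, $b$ joins $a$ precisely when the centroids satisfy $2x_b-x_a<x_c$.

Now split the softest parton into halves at $\delta/10\pm\delta/2$. Each half is nearer to the parton at $\pm\delta$ on its own side than to the other half, so the left half ends up in $a$. This moves both $x_a$ and $x_b$ to the right. Since $b$ is the softer it moves farther, and $2x_b-x_a$ increases. We place $c$ between the old and new values of $2x_b-x_a$, both of which are $3h+O(\epsilon)$. The leading jet then drops from 5 to 4, up to $O(\epsilon)$, under a smearing of arbitrarily small width $\delta/2$.

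To see how to do better, recall the function introduced in Ref. [1],

$$
F(r)=\tfrac12\int d\mu(x)\,\big(R^2-|x-r|^2\big)_+ , \tag{4}
$$

where $t_+=\max(t,0)$. Its local maxima are the stable cones. A small change in $F$ can erase a local maximum, but it can change the *value* of the global maximum only slightly. That value is also a convex function of $R^2$, and its derivative is half the energy in the cone. Our aim is to make every jet energy the derivative of such a convex function.

Let $K$ be the number of jets sought. We give cone $j$ an axis $r_j$ and a squared radius $s_j$ of its own, and define

$$
k_{r,s}(x)=\max\big\{0,\ s_1-|x-r_1|^2,\ \dots,\ s_K-|x-r_K|^2\big\},
$$

$$
H(r,s)=\int d\mu(x)\,k_{r,s}(x),\qquad \Phi(s)=\max_{|r_j-r_l|\ge2R\ \ (j\ne l)}H(r,s). \tag{5}
$$

The algorithm chooses axes that attain $\Phi(s)$. It assigns each particle to the cone that gives the largest positive entry in $k_{r,s}$, and leaves it unclustered if no entry is positive. Ties may be broken in any way, and cones may be empty. We write $E_j(s)$ for the energy of jet $j$. The $s_j$ are drawn independently and uniformly from $[R^2,R^2+w]$, and angle brackets now denote this average.

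The maximum in Eq. (5) exists. An axis that runs to infinite rapidity along a maximizing sequence contributes nothing in the limit, and it can be parked at a distant point instead. There are no seeds and no splitting or merging step. An axis that is more than $2R$ from all the others is free to move, so it sits at the centroid of its jet, as in Eq. (1). With equal radii and no constraint on the axes, Eq. (5) would be global $N$-jettiness minimization with the conical measure [9]. The new ingredients are the independent radii, which will give control of each jet separately, and the constraint, which keeps a narrow jet from being divided.

The two-parton configuration of Ref. [1] shows how this works. Take energies $1$ and $z\le1$, separation $d$, and $K\ge2$. Let $s_1\ge s_2$ be the two largest squared radii. The best values of $H$ with the partons merged, with the partons in separate cones, and with the softer parton left out are respectively

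$$
(1+z)s_1-\frac{z\,d^2}{1+z},\qquad s_1+zs_2-\frac{z\,(2R-d)_+^2}{1+z},\qquad s_1 . \tag{6}
$$

The first value exceeds the third when $d\le R$, and the second exceeds the third when $d\ge R$. Hence neither parton is ever left dark. Comparing the first two values, the partons form one jet when

$$
d<R+\frac{(1+z)(s_1-s_2)}{4R}. \tag{7}
$$

For equal radii this is $d<R$ for every $z$, the same rule as in anti-$k_T$. The fragile middle cone plays no role at either the parton or the hadron level, and no parameter $R_{sep}$ is needed.

The same comparison handles any event made of at most $K$ groups, each of diameter less than $R$ and more than $4R$ from the others. No cone can meet two groups. Suppose a group were divided among several cones, in parts with energies $e_j$, centroids $c_j$ and total energy $e$. Since $|r_j-r_l|\ge2R>2|c_j-c_l|$,

$$
\sum_je_j|r_j-c_j|^2\ \ge\ \frac1e\sum_{j<l}e_je_l\,\big|(r_j-c_j)-(r_l-c_l)\big|^2\ >\ \frac1e\sum_{j<l}e_je_l\,|c_j-c_l|^2 .
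$$

The left side is the cost in $H$ of the displaced axes. The right side is the cost of using one axis at the common centroid. So $H$ increases if we keep only the largest of these cones and center it there, and that cone covers the whole group. We can do this for all groups at once, giving a spare cone to any group that has none, because the new axes are more than $2R$ apart. The jets are therefore exactly the groups.

We now turn on the smearing. Our main result is the following.

*Let $\tilde\mu$ be obtained from any event $\mu$ by a smearing of width $\sigma$, followed by any change of size $D$ in the sense of Eq. (2). Let $E$ bound the total energy of both events, and set*

$$
\omega=c\,\sigma^2E+6R^2D, \tag{8}
$$

*with $c=2$ for Gaussian and $c=4$ for bounded smearing. For any fixed radii and any $t>0$ such that $s$ and $s\pm t\hat e_j$ lie in $[0,2R^2]^K$, where $\hat e_j$ is the $j$-th unit vector,*

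$$
E_j(s-t\hat e_j)-\frac{\omega}{t}\ \le\ \tilde E_j(s)\ \le\ E_j(s+t\hat e_j)+\frac{\omega}{t}. \tag{9}
$$

*After the average over radii, the $n$-th hardest jet and the jet in cone $j$ satisfy*

$$
\big|\langle\tilde E_{(n)}-E_{(n)}\rangle\big|\le\frac{K\omega}{w},\qquad\qquad \big\langle(\tilde E_j-E_j)^2\big\rangle\le\frac{\omega E}{w}. \tag{10}
$$

*If $O$ is any twice continuously differentiable function on $[0,E]^K$, with $|\partial_jO|\le L_1$ and Hessian of operator norm at most $L_2$, then*

$$
\big|\langle O(\tilde E_1,\dots,\tilde E_K)-O(E_1,\dots,E_K)\rangle\big|\ \le\ \frac{K\omega}{w}\Big(L_1+\tfrac12EL_2\Big). \tag{11}
$$

The proof has three steps. The first identifies the jet energies with the gradient of $\Phi$. Keep the axes and the assignment of particles that are optimal at $s$, and change the squared radii to $s'$. Reoptimizing can only increase the result, so

$$
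\Phi(s')\ \ge\ \Phi(s)+\sum_j(s'_j-s_j)\,E_j(s). \tag{12}
$$

Thus $\Phi$ is convex, $E_j$ is a nondecreasing function of $s_j$, and $E_j=\partial\Phi/\partial s_j$ almost everywhere, however ties are broken. Now take $s'$ to be $s$ with $s_j$ and $s_l$ interchanged. Then $\Phi(s')=\Phi(s)$, and Eq. (12) gives $(s_j-s_l)(E_j-E_l)\ge0$. The $n$-th hardest jet is therefore the one in the $n$-th largest cone.

The second step shows that $\tilde\Phi-\Phi$ is nearly constant. Write $\mathbb E$ for the mean over a displacement. For each type of smearing there is a single random vector $\xi$, the same for all partons, such that every convex function $f$ obeys

$$
f(0)\ \le\ \mathbb Ef(\zeta)\ \le\ \mathbb Ef(\xi),\qquad \mathbb E|\xi|^2=c\,\sigma^2 . \tag{13}
$$

The first inequality is Jensen's. In the Gaussian case $\xi$ is the Gaussian of width exactly $\sigma$. It is distributed as $\zeta$ plus an independent Gaussian, so Jensen's inequality applies again. In the bounded case $\xi$ is uniform on the vertices $\xi_1,\xi_2,\xi_3$ of an equilateral triangle circumscribed about the disc of radius $\sigma$, so that $|\xi|=2\sigma$. Convexity gives $f(\zeta)\le\sum_m\lambda_m(\zeta)f(\xi_m)$, where the $\lambda_m$ are barycentric coordinates. These are affine in $\zeta$, and so each has mean $\lambda_m(0)=1/3$.

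Regard $k_{r,s}$ as a periodic function on the plane. The function $f(\zeta)=k_{r,s}(x+\zeta)+|\zeta|^2$ is the maximum of $|\zeta|^2$ and a family of affine functions, one for each periodic image of each axis. Hence it is convex, and Eq. (13) gives

$$
k_{r,s}(x)\ \le\ \mathbb E\,k_{r,s}(x+\zeta)+\mathbb E|\zeta|^2\ \le\ \mathbb E\,k_{r-\xi,s}(x)+c\,\sigma^2 . \tag{14}
$$

Here $r-\xi$ means that all the axes are translated together. This translation preserves the constraint in Eq. (5), so $H(r-\xi,s)\le\Phi(s)$ for each value of $\xi$. Integrating Eq. (14) over the event and maximizing over $r$, we find for the smearing alone

$$
\Phi(s)\ \le\ \tilde\Phi(s)+V\ \le\ \Phi(s)+c\,\sigma^2E,\qquad V=\int d\mu\ \mathbb E|\zeta|^2 . \tag{15}
$$

A single parton at the edge of a cone changes $H$ at first order in $\sigma$. Equation (15) shows that no such term survives in the maximum.

For the remaining change, note that $0\le k_{r,s}\le2R^2$ and that the slope of $k_{r,s}$ is at most $2\sqrt2R$ when $s\in[0,2R^2]^K$. A change of size $D$ therefore alters each $H(r,s)$, and hence $\Phi(s)$, by at most $3R^2D$. Since $V$ does not depend on $s$, there is a constant $C$ such that

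$$
u(s)\equiv\tilde\Phi(s)-\Phi(s)-C\qquad\text{satisfies}\qquad|u(s)|\le\omega/2\quad\text{on }[0,2R^2]^K . \tag{16}
$$

The third step passes from Eq. (16) to the derivatives. Estimates of this kind for convex functions are familiar in geometric inference and optimal transport [16], as is the smoothing of an optimizer by a random linear perturbation [17]. We derive the forms that we need. Using Eq. (12) for each event, together with Eq. (16),

$$
t\tilde E_j(s)\le\tilde\Phi(s+t\hat e_j)-\tilde\Phi(s)\le\Phi(s+t\hat e_j)-\Phi(s)+\omega\le tE_j(s+t\hat e_j)+\omega .
$$

This is the upper bound in Eq. (9). The lower bound follows in the same way with $-t$ in place of $t$.

Next hold all radii but $s_j$ fixed. The values of $s_j$ for which cone $j$ is the $n$-th largest form an interval. The integral of $\tilde E_j-E_j=\partial_ju$ over this interval has modulus at most $\omega$. Dividing by $w$, averaging over the other radii and summing over $j$ gives the first bound in Eq. (10).

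For the second bound we integrate by parts over the full range $[s_-,s_+]=[R^2,R^2+w]$. Both $E_j$ and $\tilde E_j$ are nondecreasing with values in $[0,E]$, so

$$
\int ds_j\,(\tilde E_j-E_j)^2=\Big[u\,(\tilde E_j-E_j)\Big]_{s_-}^{s_+}-\int u\,d(\tilde E_j-E_j)
$$

$$
\le\frac\omega2\Big(|\tilde E_j-E_j|_{s_+}+|\tilde E_j-E_j|_{s_-}+\big[\tilde E_j+E_j\big]_{s_-}^{s_+}\Big)
=\omega\Big(\max(E_j,\tilde E_j)\big|_{s_+}-\min(E_j,\tilde E_j)\big|_{s_-}\Big)\le\omega E .
$$

To prove Eq. (11) we may assume that $\Phi$ and $\tilde\Phi$ are smooth. Indeed, we can convolve both with a narrow positive kernel that samples only smaller values of the $s_j$. This preserves convexity, Eq. (16) and the bounds $0\le\partial_j\Phi\le E$, and the gradients converge almost everywhere as the kernel shrinks. Set $\Phi_\lambda=(1-\lambda)\Phi+\lambda\tilde\Phi$ for $0\le\lambda\le1$. The divergence theorem on the cube of radii gives

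$$
\frac{d}{d\lambda}\langle O(\nabla\Phi_\lambda)\rangle=\langle\nabla O\cdot\nabla u\rangle=B-\big\langle u\ \mathrm{tr}\,(\nabla^2O\ \nabla^2\Phi_\lambda)\big\rangle . \tag{17}
$$

The boundary term $B$ comes from $2K$ faces, each contributing at most $\omega L_1/2w$ in modulus. The matrix $\nabla^2\Phi_\lambda$ is positive semidefinite, so the trace has modulus at most $L_2\sum_j\partial_j^2\Phi_\lambda$. Integrating in $s_j$ shows that $\langle\partial_j^2\Phi_\lambda\rangle\le E/w$. The last term in Eq. (17) is therefore at most $K\omega EL_2/2w$ in modulus. Integrating over $\lambda$ gives Eq. (11) and completes the proof.

Equation (9) answers the washout of Ref. [1] directly, and it involves no averaging. A parton level jet that keeps its energy when its squared radius is reduced by $t$ can lose at most $\omega/t$. With $O=\sum_jg(E_j)$ and $g$ a bin with smooth edges, Eq. (11) bounds the change in each event's contribution to the jet spectrum. With $\sigma=0$ it says that the averaged observables are Lipschitz in the energy mover's distance. They are thus infrared and collinear safe, with constants independent of the number of emissions.

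For $K=1$ the algorithm selects the stable cone with the largest $F$. A comparison of Eqs. (3) and (10) then establishes, in the worst case sense, the advantage over energy ordering that was anticipated in Ref. [10].

So far we have controlled only the jet energies. The method extends to the full four-momenta, and hence to rapidity cuts and invariant masses, if the cones are allowed to deform slightly. Suppose all particles have $|y|\le Y$. Let $q(x)=(\cosh y,\cos\phi,\sin\phi,\sinh y)$ in this region, continued outside it so that $q$ and its first two derivatives are bounded. In Eq. (5) replace $s_j$ by

$$
s_j(x)=\tfrac32R^2+\theta_j\cdot q(x), \tag{18}
$$

where the dot is the Euclidean product. Choose $v>0$ so small that, whenever all components of $\theta_j$ lie in $[-v,v]$,

$$
R^2\le s_j(x)\le2R^2,\qquad|\nabla s_j|\le R,\qquad\|\nabla^2s_j\|\le1 .
$$

We average over the $4K$ components of $\theta$, each uniform on $[-v/2,v/2]$. The argument for Eq. (12) shows that $\Phi(\theta)$ is convex, with $\partial\Phi/\partial\theta_j$ equal to the four-momentum $P_j$ of jet $j$.

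*For bounded smearing with $\sigma\le R/20$, followed by any change of size $D$, every twice continuously differentiable function $O$ of the jet four-momenta satisfies*

$$
\big|\langle O(\tilde P)-O(P)\rangle\big|\ \le\ \frac{4K}{v}\,\big(500\,\sigma^2E+8R^2D\big)\,\big(L_1+L_2E\cosh Y\big). \tag{19}
$$

Here $L_1$ and $L_2$ are defined as before, on the cube in which each momentum component has modulus at most $E\cosh Y$. The proof of Eq. (11) carries over with $4K$ parameters, a window of width $v$ and a range $2E\cosh Y$ for each derivative. We need only establish Eq. (16) with $\omega=500\sigma^2E+8R^2D$. The slope of $k$ is now below $4R$, which accounts for the term in $D$.

For the smearing term, fix $x$ and list the entries of the maximum defining $k$ on the plane. They are $\ell_0=0$ and one function $\ell_\alpha(x)=s_\alpha(x)-|x-r_\alpha|^2$ for each periodic image of each axis. All are concave, with Hessian at least $-3$. The lower bound on the Hessian gives $\mathbb E\,k(x+\zeta)\ge k(x)-\frac32\sigma^2$.

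For an upper bound, discard the axes more than $2R$ from $x$, whose entries are negative within a distance $\sigma$ of $x$. If only $\ell_0$ remains, then $\mathbb E\,k(x+\zeta)=0$ and Eq. (22) below is trivial. Otherwise let $\ell_\alpha$ and $\ell_\beta$ be the largest and second largest remaining entries at $x$, and let $\gamma\ge0$ be their difference. Each remaining entry has gradient at most $5R$ at $x$. Concavity then gives $k(x+\zeta)\le k(x)+\nabla\ell_\alpha\cdot\zeta+(10R\sigma-\gamma)_+$, and so

$$
\mathbb E\,k(x+\zeta)\le k(x)+(10R\sigma-\gamma)_+ . \tag{20}
$$

Now instead translate all the axes by a vector $\xi$ that is uniform on a circle of radius $\Lambda=5\sqrt2\,\pi\sigma$. Any entry $\ell_\eta$ becomes at least $\ell_\eta+g_\eta\cdot\xi-\Lambda^2$, where $g_\eta=2(x-r_\eta)$ and $g_0=0$. We keep only the entries $\alpha$ and $\beta$, and use $\mathbb E(g\cdot\xi)_+=|g|\Lambda/\pi$, to obtain

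$$
\mathbb E\,k_{r+\xi}(x)+\Lambda^2\ \ge\ k(x)+\big(|g_\beta-g_\alpha|\Lambda/\pi-\gamma\big)_+ . \tag{21}
$$

Suppose that $\gamma<10R\sigma$, so that $\gamma<R^2/2$. If both entries belong to axes, the constraint gives $|g_\beta-g_\alpha|\ge4R$. If one of them is $\ell_0$, the other has modulus $\gamma$. Its axis is then more than $R/\sqrt2$ from $x$, and $|g_\beta-g_\alpha|\ge\sqrt2R$. In either case $|g_\beta-g_\alpha|\Lambda/\pi\ge10R\sigma$. If instead $\gamma\ge10R\sigma$, the last term of Eq. (20) vanishes. Thus in all cases

$$
\mathbb E\,k(x+\zeta)\le\mathbb E\,k_{r+\xi}(x)+\Lambda^2 . \tag{22}
$$

Integrating and maximizing as before, we find $-\frac32\sigma^2E\le\tilde\Phi-\Phi\le50\pi^2\sigma^2E$. Since $50\pi^2+\frac32<500$, Eq. (19) follows. We have not tried to optimize its constant.

It is natural to ask whether the averaging could be dropped, or the power of $\sigma$ raised. For two equal partons, a deterministic algorithm that assigns whole particles to jets gives a leading jet of energy $0$, $E/2$ or $E$. If it merges the partons at small separation and resolves them at large separation, this energy must jump somewhere. No bound that vanishes with $D$ can then hold for all events, so some averaging is necessary.

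As for the power of $\sigma$, consider any algorithm, deterministic or random, that reports a lone particle as a jet and whose jets never span more than $L$ in rapidity. Let $\sigma\le L/2$. Start from one particle, and repeatedly split every particle into halves displaced by $\pm\sigma$ in rapidity. After $n$ steps the energy is binomially distributed on sites $2\sigma$ apart, with at most $E/\sqrt n$ at any site. A jet covers at most $L/\sigma$ sites. For $n=\lceil4L^2/\sigma^2\rceil\le5L^2/\sigma^2$ the leading jet therefore has energy at most $E/2$. At least one of the steps, each of which is a bounded smearing of width $\sigma$, must have changed its mean energy by

$$
\big|\langle\tilde E_{(1)}-E_{(1)}\rangle\big|\ \ge\ \frac{E}{2n}\ \ge\ \frac{\sigma^2}{10L^2}\,E . \tag{23}
$$

Our jets have $L=2\sqrt2R$. For $w=R^2$ and $D=0$, the first bound in Eq. (10) is $4K\sigma^2E/R^2$. For fixed $K$ it is therefore optimal up to a constant factor.

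Before concluding we comment on the cost of the algorithm and the limits of the result. For $K=1$ and $N$ particles, the optimum can be read from the list of stable cones, which takes $O(N^2\ln N)$ operations to construct [5, 10]. For larger $K$ one may restrict the axes to a square lattice whose spacing $a\le\sigma$ divides $2\pi$. For bounded smearing, take the triangle in Eq. (13) to have vertices $ma(-1,-1)$, $ma(2,-1)$ and $ma(-1,2)$, with $m=\lceil\sqrt2\sigma/a\rceil$. This triangle has its centroid at the origin and contains the disc of radius $\sigma$. Translation by a vertex preserves the lattice, and $\mathbb E|\xi|^2=4m^2a^2<24\sigma^2$. Equations (9)–(11) thus hold for the lattice algorithm with $c=24$. An exhaustive search takes a time linear in $N$ but exponential in $K$, and we have not developed a fast implementation.

The number of cones must be chosen in advance, and in a crowded event some particles will lie outside all of them. Our bounds and counterexamples concern the worst case, and they do not rank the algorithms on typical LHC events. Soft wide angle hadrons enter through $D$ at first order, and we claim no reduction of the familiar $1/R$ hadronization correction [18]. Numerically, for $K=1$ and radii between 0.5 and 0.7, Eq. (10) limits the effect of Gaussian smearing on the mean jet energy to $2\sigma^2/w\approx8.3\,\sigma^2$ of the total energy. This is below 1% for $\sigma\le0.034$. It does not certify 1% at the widths 0.1 and 0.25 used as illustrations in Ref. [1].

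In conclusion, the washout of stable cones can be brought under control by choosing the cones through a global maximum in which each has its own radius. The jet energies are then the derivatives of a convex function, and smearing moves that function only at second order. In the worst case, the mean energy of the leading jet shifts by a fraction of order one for $k_T$, C/A and anti-$k_T$, and at least of order $\sigma$ for the stable cone algorithms. For the algorithm of Eq. (5) the shift is of order $\sigma^2$ at any multiplicity, and no algorithm with jets of bounded size achieves a higher power. Monte Carlo studies will be needed to determine how far below these bounds realistic events lie.

---

[1] S.D. Ellis, J. Huston and M. Tönnesmann, *On Building Better Cone Jet Algorithms*, hep-ph/0111434.

[2] J.E. Huth *et al.*, in *Research Directions for the Decade: Snowmass 1990*, edited by E.L. Berger (World Scientific, Singapore, 1992), p. 134.

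[3] G.C. Blazey *et al.*, hep-ex/0005012.

[4] S.D. Ellis, J. Huston, K. Hatakeyama, P. Loch and M. Tönnesmann, Prog. Part. Nucl. Phys. **60**, 484 (2008); G.P. Salam, Eur. Phys. J. **C67**, 637 (2010).

[5] G.P. Salam and G. Soyez, JHEP **05**, 086 (2007).

[6] M. Cacciari, G.P. Salam and G. Soyez, JHEP **04**, 063 (2008).

[7] S. Catani, Yu.L. Dokshitzer, M.H. Seymour and B.R. Webber, Nucl. Phys. **B406**, 187 (1993); S.D. Ellis and D.E. Soper, Phys. Rev. **D48**, 3160 (1993); Yu.L. Dokshitzer, G.D. Leder, S. Moretti and B.R. Webber, JHEP **08**, 001 (1997); M. Wobisch and T. Wengler, hep-ph/9907280.

[8] H. Georgi, arXiv:1408.1161; Y. Bai, Z. Han and R. Lu, JHEP **03**, 102 (2015).

[9] J. Thaler and K. Van Tilburg, JHEP **02**, 093 (2012); I.W. Stewart, F.J. Tackmann, J. Thaler, C.K. Vermilion and T.F. Wilkason, arXiv:1508.01516.

[10] J. Thaler, *Separated at Birth: Jet Maximization, Axis Minimization, and Stable Cone Finding*, arXiv:1506.07876.

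[11] F.V. Tkachov, hep-ph/9601308; hep-ph/9901444.

[12] W.T. Giele and E.W.N. Glover, hep-ph/9712355; S.D. Ellis, A. Hornig, T.S. Roy, D. Krohn and M.D. Schwartz, arXiv:1201.1914; D. Bertolini, T. Chan and J. Thaler, arXiv:1310.7584.

[13] Y.-T. Chien, arXiv:1304.5240; D. Krohn, J. Thaler and L.-T. Wang, arXiv:0903.0392.

[14] P.T. Komiske, E.M. Metodiev and J. Thaler, Phys. Rev. Lett. **123**, 041801 (2019); arXiv:2004.04159.

[15] S. Bright-Thonney, B. Nachman and J. Thaler, arXiv:2311.07652.

[16] F. Chazal, D. Cohen-Steiner and Q. Mérigot, Found. Comput. Math. **10**, 221 (2010); A. Delalande and Q. Mérigot, arXiv:2103.05934.

[17] Q. Berthet, M. Blondel, O. Teboul, M. Cuturi, J.-P. Vert and F. Bach, arXiv:2002.08676.

[18] M. Dasgupta, L. Magnea and G.P. Salam, JHEP **02**, 055 (2008).
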